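\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{DRconjecture}{Duval-Reiner Conjecture}

\newcommand{\reals}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[The Duval-Reiner Conjecture]
{The Equality Case of the Duval-Reiner Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Duval and Reiner conjectured that the Laplacian spectrum of a uniform
family is majorized by its conjugate degree sequence, with equality only
for shifted families. The majorization was recently disproved. We prove
the statement on equality, with a sharp bound on the distance to a
shifted family, and we determine all pairs of uniformity and index for
which the conjectured inequality is true.
\end{abstract}

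A \emph{$q$-family} $F$ is a collection of $q$-element subsets of a finite
vertex set $V$, so that a $2$-family is a simple graph. The simplicial
boundary map attaches to $F$ a positive semi-definite Laplacian matrix;
definitions are in \S\ref{sec:definitions}. We list its eigenvalues,
followed by zeros, as
$$
\lambda_1\ge\lambda_2\ge\lambda_3\ge\dots\ge 0 .
$$

The \emph{degree} $d(v)$ of a vertex is the number of members of $F$
containing it, and the \emph{conjugate degree sequence} is given by
$d_j'=\#\{v: d(v)\ge j\}$. The partial sums of the two sequences are
$$
s_r=\sum_{j=1}^r\lambda_j,\qquad
D_r=\sum_{j=1}^r d_j'=\sum_{v\in V}\min(d(v),r).
$$
Both equal $q|F|$ for large $r$. For graphs, Grone and Merris
\cite{GroneMerris94} conjectured the following comparison.

\begin{theorem}[Bai \cite{Bai11}]\label{thm:Bai}
Every graph satisfies $s_r\le D_r$ for all $r$. \qed
\end{theorem}

Merris \cite{Merris94} showed that the two sequences of a graph coincide
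exactly when it is a threshold graph. The higher-dimensional analogue of
a threshold graph is a \emph{shifted} family: for some linear order on
$V$, the family is closed under replacing a vertex of a member by a
smaller vertex outside that member.

\begin{theorem}[Duval-Reiner \cite{DuvalReiner02}]\label{thm:DR}
If a $q$-family is shifted, then $\lambda_j=d_j'$ for all $j$. \qed
\end{theorem}

The same paper contains a conjecture in two parts
\cite[Conjecture 1.2]{DuvalReiner02}.

\begin{DRconjecture}
Let $F$ be a $q$-family.
\begin{enumerate}
\item[(a)] $s_r\le D_r$ for every $r\ge1$.
\item[(b)] Equality holds for all $r$ if and only if $F$ is shifted.
\end{enumerate}
\end{DRconjecture}

Part (a) was refuted in 2026 by Huang \cite{Huang26} and, independently,
by Zhang, Song and Fan \cite{ZhangSongFan26}. Huang also found the indices
at which it holds in all uniformities; the index $r=1$ goes back to
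\cite{DuvalReiner02}.

\begin{theorem}[Huang \cite{Huang26}]\label{thm:Huang}
Every $q$-family satisfies $s_r\le D_r$ for $r\le4$. For each $r\ge5$ the
inequality fails for some $q\ge 3$, and for each $q\ge3$ it fails for some
$r\ge5$. \qed
\end{theorem}

Two questions remain. The first is part (b), which the counterexamples do
not affect and which, to our knowledge, was known only for $q\le2$. The
second is whether (a) fails for \emph{every} pair $q\ge3$, $r\ge5$; as
Huang points out, Theorem \ref{thm:Huang} does not assert this. We answer
both.

Let $\dist(F)$ be the least number of $q$-subsets of $V$ that must be
added to or removed from $F$ to obtain a shifted family.

\begin{theorem}\label{thm:equality}
Every $q$-family $F$ satisfies
\begin{equation}\label{eqn:main}
\dist(F)\ \le\ \frac12\sum_{j}\left((d_j')^2-\lambda_j^2\right)
\ \le\ \sum_{v\in V}\left(D_{d(v)}-s_{d(v)}\right).
\end{equation}
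In particular, part \textup{(b)} of the Duval-Reiner Conjecture is true.
For all $q\ge3$ and $t\ge1$ there is a $q$-family for which the first two
quantities in \eqref{eqn:main} both equal $t$.
\end{theorem}

Thus $F$ is already shifted if $s_r\ge D_r$ at those indices $r$ that
occur as vertex degrees.

\begin{theorem}\label{thm:pairs}
Fix positive integers $q$ and $r$. The inequality $s_r\le D_r$ holds for
all $q$-families if and only if $q\le2$ or $r\le4$. In all other cases
there is a counterexample whose members have no common vertex.
\end{theorem}

The ``if'' half of Theorem \ref{thm:pairs} is contained in Theorems
\ref{thm:Bai} and \ref{thm:Huang}. Our contribution is one construction
covering all the other pairs, and we claim no priority for its smallest
instances.

\medskip

For further cases of (a), we refer to Lew \cite{Lew25} on partite
families and to Han, Lu and Wang \cite{HanLuWang26} on the pair $q=3$,
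$r=2$.

\section{The Laplacian matrix of a uniform family}
\label{sec:definitions}

Let $e_v$, $v\in V$, be the standard basis of $\reals^V$. For a subset
$\sigma\subseteq V$, let $e_\sigma$ be the exterior product of the $e_v$
with $v\in\sigma$, taken in a fixed order. These vectors form an
orthonormal basis of the exterior algebra $\bigwedge\reals^V$. The
\emph{boundary map} is
$$
\partial(e_{v_1}\wedge\dots\wedge e_{v_q})
=\sum_{i=1}^q(-1)^{i-1}
e_{v_1}\wedge\dots\wedge\widehat{e_{v_i}}\wedge\dots\wedge e_{v_q}.
$$

Call two $q$-sets \emph{neighbors} if they share exactly $q-1$ vertices.
The \emph{Laplacian matrix} $L(F)$ is indexed by the members of $F$, and
has entries
$$
L(F)_{\sigma\tau}=\langle\partial e_\sigma,\partial e_\tau\rangle=
\begin{cases}
q & \text{if } \sigma=\tau;\\
\pm1 & \text{if $\sigma$ and $\tau$ are neighbors};\\
0 & \text{otherwise}.
\end{cases}
$$
If $B$ is the matrix with columns $\partial e_\sigma$, $\sigma\in F$, then
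$L(F)=B^TB$. So $L(F)$ has the same non-zero eigenvalues as the
up-Laplacian $BB^T$, which for $q=2$ is the usual graph Laplacian. We
regard $L(F)$ as an operator on the span of the $e_\sigma$, $\sigma\in F$.

We need two standard facts on a full simplex. Let $Q\subseteq V$ have
$N\ge1$ elements. On $\bigwedge\reals^Q$ the adjoint $\partial^*$ of
$\partial$ is exterior multiplication by $\sum_{v\in Q}e_v$, and
\begin{equation}\label{eqn:cartan}
\partial^2=0,\qquad \partial\partial^*+\partial^*\partial=N.
\end{equation}
Moreover, the image of $\partial^*$ in $\bigwedge^q\reals^Q$ has dimension
$\binom{N-1}{q-1}$.

\section{The second moment}
\label{sec:moment}

For distinct vertices $u,v$, let $a(u,v)$ be the number of $(q-1)$-sets
$\rho\subseteq V\setminus\{u,v\}$ with $\rho\cup\{u\}\in F$ and
$\rho\cup\{v\}\notin F$. Summing over unordered pairs, define
$$
\iota(F)=\sum_{\{u,v\}}\min\bigl(a(u,v),a(v,u)\bigr).
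$$
This combinatorial quantity can be read from the spectrum and the degrees.

\begin{proposition}\label{prop:moment}
For every $q$-family $F$,
\begin{align}
\sum_j (d_j')^2-\sum_j\lambda_j^2&=2\iota(F),\label{eqn:moment}\\
\sum_{v\in V}\left(D_{d(v)}-s_{d(v)}\right)
&=\iota(F)+\frac12\sum_j(d_j'-\lambda_j)^2.\label{eqn:average}
\end{align}
\end{proposition}

\begin{proof}
Let $p(F)$ be the number of unordered pairs of neighbors in $F$. Adding
the squares of the entries of $L(F)$ gives
$$
\sum_j\lambda_j^2=q^2|F|+2p(F).
$$

For $u\ne v$, let $c(u,v)$ count the members of $F$ containing both $u$
and $v$. Let $b(u,v)$ count the $(q-1)$-sets
$\rho\subseteq V\setminus\{u,v\}$ for which $\rho\cup\{u\}$ and
$\rho\cup\{v\}$ both lie in $F$. These two functions are symmetric, and
\begin{equation}\label{eqn:degree}
d(u)=c(u,v)+b(u,v)+a(u,v).
\end{equation}
Summed over ordered pairs $u\ne v$, the function $c$ gives $q(q-1)|F|$ and
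the function $b$ gives $2p(F)$. Since $(d_j')^2$ counts the ordered pairs
of vertices whose degrees are both at least $j$, we get
\begin{align*}
\sum_j(d_j')^2&=\sum_{u,v\in V}\min(d(u),d(v))\\
&=q|F|+q(q-1)|F|+2p(F)+2\iota(F),
\end{align*}
where the term $q|F|$ comes from $u=v$. This proves \eqref{eqn:moment}.

In the sum $\sum_v s_{d(v)}$, the eigenvalue $\lambda_j$ appears once for
each vertex of degree at least $j$. The same holds for $d_j'$ in
$\sum_v D_{d(v)}$. So the left side of \eqref{eqn:average} equals
$$
\sum_j d_j'(d_j'-\lambda_j)
=\frac12\sum_j\left((d_j')^2-\lambda_j^2\right)
+\frac12\sum_j(d_j'-\lambda_j)^2,
$$
and \eqref{eqn:average} follows from \eqref{eqn:moment}.
\end{proof}

Now fix a linear order on $V$, and identify $V$ with $\{1,\dots,n\}$. Draw
an \emph{arc} from a $q$-set $\sigma$ to $(\sigma\setminus\{v\})\cup\{u\}$
whenever $v\in\sigma$, $u\notin\sigma$ and $u<v$. The number of arcs that
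start in $F$ and end outside $F$ is
$$
\beta(F)=\sum_{u<v}a(v,u).
$$
By definition, $F$ is shifted for this order exactly when $\beta(F)=0$.

\begin{proposition}\label{prop:order}
For every order on $V$ we have $\iota(F)\le\beta(F)$, with equality when
the degrees are non-increasing along the order.
\end{proposition}

\begin{proof}
The inequality holds term by term. By \eqref{eqn:degree}, we have
$a(u,v)-a(v,u)=d(u)-d(v)$. So $a(v,u)$ is the smaller of the two numbers
whenever $d(u)\ge d(v)$.
\end{proof}

These two propositions already show that $\lambda=d'$ forces $F$ to be
shifted. The sharp quantitative form rests on the following lemma, proved
in \S\ref{sec:compression}.

\begin{lemma}\label{lem:edit}
Fix an order on $V$. For every $q$-family $F$ there is a $q$-family $S$,
shifted for this order, whose symmetric difference with $F$ has at most
$\beta(F)$ members.
\end{lemma}

\section{The compression method}
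\label{sec:compression}

We use the compressions of Erd\H{o}s, Ko and Rado \cite{EKR61}. The plan
of repairing violated arcs one direction at a time is familiar from
monotonicity testing on the hypercube \cite{GGLRS00, FattalRon10}.

Fix $u<v$ and put $t=a(v,u)$. Let $X$ consist of the $t$ members
$\rho\cup\{v\}$ of $F$ counted by $a(v,u)$, and let $Y$ consist of the $t$
corresponding non-members $\rho\cup\{u\}$. The \emph{compression} of $F$
is
$$
F'=(F\setminus X)\cup Y.
$$

\begin{lemma}\label{lem:compress}
$\beta(F')\le\beta(F)-t$.
\end{lemma}

\begin{proof}
The number of arcs starting at $\sigma$ is
$\sum_{w\in\sigma}w-\binom{q+1}2$, and two neighbors are joined by exactly
one arc. Hence
$$
\beta(F)=\sum_{\sigma\in F}\left(\sum_{w\in\sigma}w-\binom{q+1}2\right)
-p(F).
$$
Passing to $F'$ lowers the sum over $\sigma$ by $t(v-u)\ge t$. It remains
to check that $p(F')\ge p(F)$.

For a $(q-1)$-set $\rho$, let $d(\rho)$ be the number of members
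containing it, so that $p(F)=\sum_\rho\binom{d(\rho)}2$. If $\rho$
contains both $u$ and $v$, then no set in $X\cup Y$ contains $\rho$. If
$\rho$ contains neither, it loses the member $\rho\cup\{v\}$ exactly when
it gains the member $\rho\cup\{u\}$. In both cases $d(\rho)$ is unchanged.

The other $(q-1)$-sets come in pairs $\eta\cup\{u\}$, $\eta\cup\{v\}$,
where $\eta$ avoids $u$ and $v$. Let $A$ be the set of vertices
$w\notin\eta\cup\{u,v\}$ with $\eta\cup\{u,w\}\in F$, and define $B$ in
the same way with $\eta\cup\{v,w\}$. Put $\epsilon=1$ if
$\eta\cup\{u,v\}\in F$, and $\epsilon=0$ otherwise. The degrees of the
pair change from
$$
|A|+\epsilon,\ \ |B|+\epsilon\qquad\text{to}\qquad
|A\cup B|+\epsilon,\ \ |A\cap B|+\epsilon .
$$
Their sum is the same and their maximum does not decrease. By convexity,
their contribution to $p$ does not decrease.
\end{proof}

A compression costs $2t$ changes. The next lemma achieves the same
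decrease of $\beta$ with only $t$ changes.

\begin{lemma}\label{lem:half}
$\beta(F\cup Y)+\beta(F\setminus X)\le 2\beta(F)-2t$.
\end{lemma}

\begin{proof}
Note that $F\cup Y=F\cup F'$ and $F\setminus X=F\cap F'$. For a given arc
and a family $G$, put $\chi(G)=1$ if the arc starts in $G$ and ends
outside $G$, and $\chi(G)=0$ otherwise. Then
$$
\chi(F\cup F')+\chi(F\cap F')\le\chi(F)+\chi(F').
$$
Indeed, if either term on the left is $1$, the arc leaves at least one of
$F$, $F'$; if both terms are $1$, it leaves both.

For each of the $t$ arcs from $\rho\cup\{v\}\in X$ to
$\rho\cup\{u\}\in Y$, the left side is $0$ and the right side is $1$.
Summing over all arcs, we obtain
$$
\beta(F\cup Y)+\beta(F\setminus X)\le\beta(F)+\beta(F')-t.
$$
Now apply Lemma \ref{lem:compress}.
\end{proof}

Lemma \ref{lem:edit} follows by induction on $\beta(F)$. If $\beta(F)=0$,
take $S=F$. Otherwise choose $u<v$ with $t=a(v,u)>0$. By Lemma
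\ref{lem:half}, one of the families $G=F\cup Y$ and $G=F\setminus X$ has
$\beta(G)\le\beta(F)-t$. This family differs from $F$ in $t$ sets and, by
induction, from a shifted family in at most $\beta(F)-t$ sets.

\section{Split families}
\label{sec:split}

Let $q\ge 2$. Call a $q$-family $F$ \emph{split} if
$V=Q\cup\{u_1,\dots,u_k\}$ is a disjoint union, every $q$-subset of $Q$
belongs to $F$, and every other member has exactly one vertex outside $Q$.
For $q=2$ these are the split graphs of \cite{Katz05, Bai11}. For general
$q$ they appear in Huang's reduction by completion of the core
\cite{Huang26}, which also leads to the block structure used below.

Put $N=|Q|$. Let $H_i$ be the set of $(q-1)$-sets $\rho\subseteq Q$ with
$\rho\cup\{u_i\}\in F$, and let $E_i\subseteq\bigwedge^{q-1}\reals^Q$ be
the span of the corresponding $e_\rho$. Then $L(F)$ acts on the vectors
$$
\xi+\sum_{i=1}^k e_{u_i}\wedge\alpha_i,\qquad
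\xi\in{\textstyle\bigwedge^q}\,\reals^Q,\quad\alpha_i\in E_i,
$$
and $\partial(e_{u_i}\wedge\alpha_i)=\alpha_i-e_{u_i}\wedge\partial\alpha_i$.

Throughout this section $\partial^*$ is the adjoint on
$\bigwedge\reals^Q$. Let $\Gamma=\partial^*\partial$, acting on
$\bigwedge^{q-1}\reals^Q$. By \eqref{eqn:cartan} we have
$\Gamma^2=N\Gamma$. So for every $\nu>0$ the formula
$$
\langle\alpha,\gamma\rangle_\nu=\langle(N+\nu-\Gamma)\alpha,\gamma\rangle
$$
defines an inner product.

\begin{proposition}\label{prop:split}
Let $F$ be a split family, and let $\nu>0$. The multiplicity of $N+\nu$ as
an eigenvalue of $L(F)$ is at least the dimension of the space of tuples
$(\alpha_1,\dots,\alpha_k)\in E_1\times\dots\times E_k$ such that
\begin{equation}\label{eqn:system}
\langle\alpha_1+\dots+\alpha_k-\nu\alpha_i,\gamma\rangle_\nu=0
\quad\text{for all $i$ and all }\gamma\in E_i .
\end{equation}
The multiplicity of $N$ is at least
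$\binom{N-1}{q-1}-|H_1\cup\dots\cup H_k|$.
\end{proposition}

\begin{proof}
Given a solution of \eqref{eqn:system}, put $\lambda=N+\nu$,
$\alpha=\sum_i\alpha_i$ and
$$
x=\frac1\nu(\lambda-\Gamma)\alpha,\qquad
\xi=\frac1\lambda\partial^*x,\qquad
z=\xi+\sum_i e_{u_i}\wedge\alpha_i .
$$
The vector $z$ depends linearly and injectively on the tuple, so it
suffices to show that $L(F)z=\lambda z$.

From $\Gamma^2=N\Gamma$ we get $(\nu+\Gamma)(\lambda-\Gamma)=\nu\lambda$,
and so $(\nu+\Gamma)x=\lambda\alpha$. Together with \eqref{eqn:cartan},
this gives $\lambda\,\partial\xi=(N-\Gamma)x=\lambda x-\lambda\alpha$.
Therefore
$$
\partial z=x-\sum_i e_{u_i}\wedge\partial\alpha_i .
$$
For $\xi'\in\bigwedge^q\reals^Q$ we now have
$\langle\partial z,\partial\xi'\rangle=\langle x,\partial\xi'\rangle
=\lambda\langle\xi,\xi'\rangle$. For $\gamma\in E_i$, equation
\eqref{eqn:system} gives
\begin{align*}
\langle\partial z,\partial(e_{u_i}\wedge\gamma)\rangle
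&=\frac1\nu\langle\alpha,\gamma\rangle_\nu
+\langle\Gamma\alpha_i,\gamma\rangle\\
&=\langle\alpha_i,\gamma\rangle_\nu+\langle\Gamma\alpha_i,\gamma\rangle
=\lambda\langle\alpha_i,\gamma\rangle .
\end{align*}
Hence $L(F)z=\lambda z$.

For the last statement, let $\xi\in\bigwedge^q\reals^Q$ lie in the image
of $\partial^*$. Then $\partial^*\partial\xi=N\xi$ by \eqref{eqn:cartan}.
If in addition $\partial\xi$ is orthogonal to $e_\rho$ for all
$\rho\in H_1\cup\dots\cup H_k$, then $L(F)\xi=N\xi$. These are
$|H_1\cup\dots\cup H_k|$ linear conditions on a space of dimension
$\binom{N-1}{q-1}$.
\end{proof}

We apply this with $k=2$. Let $q\ge3$ and $m\ge5$. Take
$Q=W\cup\{1,\dots,m\}$, where $W$ consists of $q-3$ further vertices, so
that $N=m+q-3$. Consider two trees on $\{1,\dots,m\}$: the star $T_1$ with
center $1$, and the tree $T_2$ obtained from $T_1$ by replacing the edge
$\{1,m\}$ with $\{2,m\}$. Let $F_{q,m}$ be the split family with
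$$
H_i=\{W\cup e: e\text{ is an edge of }T_i\},\qquad i=1,2 .
$$

\begin{lemma}\label{lem:eigenvalues}
The matrix $L(F_{q,m})$ has the eigenvalue $N+2$ with multiplicity at
least $m-2$. It also has eigenvalues $N+\nu_-$ and $N+\nu_+$ with
$$
0<\nu_-<1<\nu_+<2\qquad\text{and}\qquad\nu_-+\nu_+>2 .
$$
\end{lemma}

\begin{proof}
Put $f_j=e_W\wedge e_1\wedge e_j$ for $2\le j\le m$, and
$g=e_W\wedge e_2\wedge e_m$. Let $U$ be the span of $f_2,\dots,f_{m-1}$.
Then $E_1=U\oplus\reals f_m$ and $E_2=U\oplus\reals g$. For $\nu=2$, every
pair $\alpha_1=\alpha_2\in U$ solves \eqref{eqn:system}. This proves the
first statement.

Next we compute the inner product $\langle\ ,\ \rangle_\nu$ on these
vectors. For $\varphi\in\bigwedge^2\reals^{\{1,\dots,m\}}$ we have
$\partial(e_W\wedge\varphi)=\partial e_W\wedge\varphi\pm
e_W\wedge\partial\varphi$. Terms of the first kind are orthogonal to terms
of the second kind, and $\|\partial e_W\|^2=q-3$. Hence
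$$
\langle e_W\wedge\varphi,e_W\wedge\psi\rangle_\nu
=(m+\nu)\langle\varphi,\psi\rangle
-\langle\partial\varphi,\partial\psi\rangle .
$$
Since $\partial(e_a\wedge e_b)=e_b-e_a$, this gives
\begin{gather*}
\langle f_j,f_l\rangle_\nu=(m+\nu-1)\delta_{jl}-1,\qquad
\langle g,g\rangle_\nu=m+\nu-2,\\
\langle g,f_2\rangle_\nu=1,\qquad\langle g,f_m\rangle_\nu=-1,\qquad
\langle g,f_j\rangle_\nu=0\quad(2<j<m).
\end{gather*}
So the Gram matrix of $f_2,\dots,f_{m-1}$ is $(m+\nu-1)I-J$, where $J$ is
the all-ones matrix of order $m-2$. Its inverse is
$$
\frac1{m+\nu-1}\left(I+\frac{J}{\nu+1}\right),
$$
a matrix whose row sums all equal $1/(\nu+1)$.

Let $w_1\in E_1$ and $w_2\in E_2$ be the components of $f_m$ and $g$
orthogonal to $U$ with respect to $\langle\ ,\ \rangle_\nu$. Using the
inverse above, we find
\begin{align*}
\langle w_1,w_1\rangle_\nu&=m+\nu-2-\frac{m-2}{\nu+1}
=\frac{\nu(m+\nu-1)}{\nu+1},\\
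\langle w_1,w_2\rangle_\nu&=-1+\frac1{\nu+1}=-\frac{\nu}{\nu+1},\\
\langle w_2,w_2\rangle_\nu&=m+\nu-2-\frac{\nu+2}{(m+\nu-1)(\nu+1)}
=\frac{\nu\,h(\nu)}{(m+\nu-1)(\nu+1)},
\end{align*}
where
$$
h(\nu)=\nu^2+(2m-2)\nu+(m^2-m-2)+\frac{m(m-3)}{\nu}.
$$
The squared cosine of the angle between $w_1$ and $w_2$ is therefore
$1/h(\nu)$.

Suppose that $\nu>0$ satisfies
\begin{equation}\label{eqn:secular}
(\nu-1)^2h(\nu)=1 .
\end{equation}
Then we can choose multiples $\alpha_1$, $\alpha_2$ of $w_1$, $w_2$, of
norm one for $\langle\ ,\ \rangle_\nu$, such that
$\langle\alpha_1,\alpha_2\rangle_\nu=\nu-1$. The vector
$\alpha_1+\alpha_2-\nu\alpha_1=\alpha_2-(\nu-1)\alpha_1$ is orthogonal to
$U$ and to $\alpha_1$, hence to $E_1$. The same holds with the two indices
exchanged. By Proposition \ref{prop:split}, $N+\nu$ is an eigenvalue.

It remains to locate two roots of \eqref{eqn:secular}. Its left side tends
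to infinity as $\nu\to0^+$ and vanishes at $\nu=1$. So there is a root
$\nu_-=1-y$ with $0<y<1$. Because $m\ge5$,
$$
h(1+y)-h(1-y)=2my\left(2-\frac{m-3}{1-y^2}\right)<0 .
$$
Thus at $\nu=1+y$ the left side of \eqref{eqn:secular} is
$y^2h(1+y)<y^2h(1-y)=1$, while at $\nu=2$ it is $h(2)>1$. Hence there is a
root $\nu_+$ with $1+y<\nu_+<2$, and $\nu_-+\nu_+>2$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proofs}

We begin with Theorem \ref{thm:equality}. Order the vertices by
non-increasing degree. Lemma \ref{lem:edit} and Proposition
\ref{prop:order} give
$$
\dist(F)\le\beta(F)=\iota(F).
$$
By \eqref{eqn:moment}, the middle term of \eqref{eqn:main} equals
$\iota(F)$. By \eqref{eqn:average}, the last term is at least $\iota(F)$.
This proves \eqref{eqn:main}.

If $s_r=D_r$ for all $r$, the last term of \eqref{eqn:main} vanishes, so
$F$ is shifted. The converse is Theorem \ref{thm:DR}. This establishes
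part (b) of the Duval-Reiner Conjecture.

For sharpness, first let $q=3$. Consider the split family $F$ with
$Q=\{1,\dots,2t+2\}$, $k=2$ and
\begin{align*}
H_1&=\{\{1,j\}: 2\le j\le 2t+2\},\\
H_2&=\{\{1,j\}: 2\le j\le t+2\}\cup\{\{2,j\}: 3\le j\le t+2\}.
\end{align*}
Both $H_1$ and $H_2$ are shifted for the natural order on $Q$, and each
has exactly $t$ members outside the other. Order $V$ by
$1<\dots<2t+2<u_1<u_2$. An arc that leaves $F$ must then replace $u_2$ by
$u_1$, so $\iota(F)\le\beta(F)=t$.

On the other hand, a family that is shifted for some order has
$a(u_1,u_2)=0$ or $a(u_2,u_1)=0$. In either case it differs from $F$ on
each of $t$ disjoint pairs $\{\rho\cup\{u_1\},\rho\cup\{u_2\}\}$. So
$\dist(F)\ge t$, and therefore $\dist(F)=\iota(F)=t$. For $q>3$, add the
same $q-3$ new vertices to every member of $F$ and place them first in the
order. Both estimates are unchanged. This completes the proof of Theorem
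\ref{thm:equality}.

\medskip

We turn to Theorem \ref{thm:pairs}, whose negative half we prove in a
stronger form.

\begin{proposition}\label{prop:range}
Let $q\ge3$ and $m\ge5$. The family $F_{q,m}$ satisfies $s_r>D_r$ for all
$r$ with
$$
m\le r\le\binom{m+q-4}{q-1}.
$$
\end{proposition}

\begin{proof}
The vertices $u_1$ and $u_2$ have degree $m-1$, and there are $N$ other
vertices. So
$$
D_r\le rN+2(m-1).
$$

Since $|H_1\cup H_2|=m$ and $N-1=m+q-4$, Proposition \ref{prop:split}
shows that the eigenvalue $N$ has multiplicity at least $r-m$. Together
with the $m$ eigenvalues of Lemma \ref{lem:eigenvalues}, this gives
\begin{align*}
s_r&\ge(r-m)N+(m-2)(N+2)+2N+\nu_-+\nu_+\\
&>rN+2(m-1).\qedhere
\end{align*}
\end{proof}

For example, $F_{3,5}$ has seven vertices and eighteen members. Here
$\nu_-\approx0.83637$ and $\nu_+\approx1.16383$, so that $s_5>33=D_5$.

Now let $q\ge3$ and $r\ge5$, and take $m=r$. Then
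$$
\binom{m+q-4}{q-1}=\binom{m+q-4}{m-3}\ge\binom{m-1}{2}\ge m,
$$
so Proposition \ref{prop:range} applies and $F_{q,r}$ has $s_r>D_r$. Its
members have no common vertex, because they include all $q$-subsets of a
set of size $N>q$.

If $q=1$, then $L(F)$ is an all-ones matrix and $s_r=D_r=|F|$. If $q=2$,
the inequality $s_r\le D_r$ is Theorem \ref{thm:Bai}, and if $r\le4$ it is
part of Theorem \ref{thm:Huang}. This accounts for every pair $(q,r)$, and
Theorem \ref{thm:pairs} follows.

\end{document}
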